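# Exact joint statistics of all finite-time Lyapunov exponents in a random time-dependent potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle with $N$ degrees of freedom has $N$ finite-time Lyapunov exponents, whose fluctuations are correlated. We determine their long-time joint statistics when the curvature of the potential is an arbitrary static matrix plus white noise from the Gaussian orthogonal ensemble. The averaged evolution commutes with $N$ explicit positive integral operators, and the gradient of the cumulant-generating function is given by the logarithmic derivatives of their leading eigenvalues with respect to the static curvature. Every joint cumulant thereby becomes an explicit finite-dimensional integral, at any noise strength. For isotropic confinement, the variance of the largest exponent reduces to single integrals for all $N$. The results also hold for Hermitian noise and apply to localization in multichannel wires.

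## I. Introduction

This paper determines the long-time joint statistics of all finite-time Lyapunov exponents for a particle with any number $N$ of degrees of freedom, in a potential whose curvature fluctuates as white noise. The exponents $\lambda_1,\dots,\lambda_N$ are defined such that a $k$-dimensional volume of perturbations grows in time $t$ by the factor $e^{u_k}$, where $u_k=t(\lambda_1+\dots+\lambda_k)$. Their cumulant-generating function has the form

$$\eta(\xi)=\ln\Big\langle \exp\sum_{k=1}^N\xi_ku_k\Big\rangle=\mu(\xi)\,t+O(t^0).\tag{1}$$

The function $\mu$ governs both the Gaussian bulk and the tails of the distribution.

For $N=1$, the mean has long been known [1,2]. In suitable units, with $E$ the static curvature,

$$\mu'(0)=-\frac12\,\partial_E\ln\int_0^\infty ds\,s^{-1/2}e^{-Es-s^3/12}.\tag{2}$$

Schomerus and Titov [3] identified $\mu(\xi)$ as an eigenvalue of an ordinary differential operator. They obtained the cumulants as nested integrals and the integer moments from finite matrices. Later work analyzed non-integer and high moments [4,5] and reduced the variance to a single integral [6].

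For $N>1$ the differential equation becomes a partial one, and the recursion of Ref. [3] can no longer be integrated directly. Large deviations of the total volume $u_N$ were studied for $N\gg1$ in Ref. [7]. For complex Hermitian noise, Fyodorov and Le Doussal [8] found the mean of $u_N$ at finite $N$ by a mapping to free fermions, which also extends to its generating function. Fyodorov [9] obtained this mean in all three Dyson classes. Grabsch [10] found the mean of every individual exponent for Hermitian noise. The fluctuations and correlations of the individual exponents are known in the weak-noise limit [11], but to our knowledge not at finite noise.

We show that Eq. (2) is the simplest case of an identity for the whole generating function,

$$\boxed{\ \frac{\partial\mu}{\partial\xi_k}=-\frac12\,\frac{\partial}{\partial E}\ln\Lambda_k(\xi,E),\qquad k=1,\dots,N.\ }\tag{3}$$

Here $\Lambda_k$ is the leading eigenvalue of the explicit integral operator $Q_k$ in Eq. (15). The identity holds for every $N$, every static curvature matrix, and every $\xi$ in

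$$\Omega=\Big\{\xi\in\mathbb R^N:\ \sum_j\max(-\xi_j,0)<\tfrac14\Big\}.\tag{4}$$

This set covers all cumulants and all positive moments. The product $Q_1\cdots Q_N$ has rank one at $\xi=0$, so the expansion in $\xi$ requires no differential equation to be solved. It gives explicit integrals for all joint cumulants.

The derivation uses several known ideas. The operators are built from the double-commutation (Darboux) transformation [12], following the link between such transformations and Baxter operators [13,14]. The key probabilistic step is an output theorem of Burke type [15], suggested by the invariance of white noise under the Korteweg–de Vries flow [16]. The weight $e^{-H}$ below appears, in other variables, in the stationary distributions of Refs. [9,10]. The commuting operators and the results on fluctuations are the contribution of this paper.

Section II defines the model, and Sec. III proves Eq. (3). Sections IV and V apply it to cumulants and positive moments. Section VI discusses its scope. Two technical points are treated in the appendices.

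## II. Formulation of the problem

### A. Statistical model

We consider the Hamiltonian

$$\mathcal H=\tfrac12p^Tp+\tfrac12x^T[A-v(t)]x,\qquad A=A_0+E\,\mathbb 1,\tag{5}$$

where $x,p\in\mathbb R^N$ and $A_0$ is any real symmetric matrix. The symmetric matrix $v$ is Gaussian white noise with weight $\exp(-\frac14\int\operatorname{tr}v^2dt)$, so that

$$\langle v_{ij}(t)v_{kl}(t')\rangle=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,\delta(t-t').\tag{6}$$

Mass and noise strength have been scaled out as in Ref. [3]. The model of that work is the case $N=1$, $A=E=V_2'$.

The stability matrix obeys

$$\dot M=K[v]M,\qquad K[v]=\begin{pmatrix}0&1\\ v-A&0\end{pmatrix},\qquad M(0)=1.\tag{7}$$

It is symplectic, $M^TJM=J$ with $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Stochastic equations are read in the Stratonovich sense unless stated otherwise.

Choose independent perturbations $r_1,\dots,r_N\in\mathbb R^{2N}$ with $r_i^TJr_j=0$, for example the $N$ displacements in position. We call the list $w=(w_1,\dots,w_N)$ of volume elements $w_j=r_1\wedge\dots\wedge r_j$ a *flag*. It is *normalized* if all $|w_j|=1$. Normalized flags form a compact set. Symplectic matrices act on flags by $[Mw]_j=(\wedge^jM)w_j$. For a normalized initial flag we define

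$$u_j=\ln\big|[M(t)w]_j\big|,\qquad \lambda_j=(u_j-u_{j-1})/t,\qquad u_0=0.\tag{8}$$

### B. Relation to multichannel localization

Equation (7) is equivalent to $-\ddot\psi+(v-A_0)\psi=E\psi$. This is the Schrödinger equation of an $N$-channel wire at energy $E$, with $t$ as the coordinate along the wire. The smallest exponent $\lambda_N$ is the inverse localization length of a given sample.

## III. Generating function of the finite-time Lyapunov exponents

### A. Generating function as an eigenvalue

Let $\mathcal C_\xi$ be the space of continuous functions of flags that satisfy $f(c_1w_1,\dots,c_Nw_N)=f(w)\prod_j|c_j|^{\xi_j}$. Its norm is the maximum of $|f|$ over normalized flags. It contains $f_\xi(w)=\prod_j|w_j|^{\xi_j}$, and division by $f_\xi$ identifies the spaces for different $\xi$. The averaged evolution is

$$(T_tf)(w)=\langle f(M(t)w)\rangle,\qquad e^{\eta(\xi)}=(T_tf_\xi)(w).\tag{9}$$

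Appendix A verifies the usual Perron–Frobenius properties [17]. For real $\xi$, the operator $T_t$ has a simple, strictly dominant eigenvalue, with

$$T_tg=e^{\mu t}g,\qquad \ell\,T_t=e^{\mu t}\ell,\qquad \ell(g)=1.\tag{10}$$

Here $g$ is strictly positive and $\ell$ is a positive measure on normalized flags. All these objects are analytic in $\xi$ and $E$, and we take $g=1$ at $\xi=0$. Equation (1) therefore holds uniformly in a complex neighborhood of each real $\xi$. The joint cumulants of the $u_k$ equal $t$ times the derivatives of $\mu$ at zero, up to $O(t^0)$.

### B. Explicit integral operators

Fix $k\le N$. Let $\Sigma_k$ be the set of $2N\times k$ matrices $X=\binom{\Phi}{P}$ of rank $k$ with $X^TJX=0$, which means that $\Phi^TP$ is symmetric. We equip it with the measure

$$dX=d\Phi\,dP\prod_{a<b}\delta\big((\Phi^TP-P^T\Phi)_{ab}\big).$$

For $X\in\Sigma_k$ define

$$S=\Phi^T\Phi,\qquad R=\Phi\Phi^T,\qquad F=P\Phi^T+\Phi P^T,\tag{11}$$

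$$H=\operatorname{tr}\big(P^TP+\Phi^TA\Phi+\tfrac1{12}S^3\big),\qquad Z_k=\int_{\Sigma_k}dX\,e^{-H}.\tag{12}$$

We refer to $e^{-H}dX/Z_k$ as the Gibbs distribution. We also need

$$X_\pm=\begin{pmatrix}\Phi\\ P\pm\frac12\Phi S\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\R&1\end{pmatrix},\qquad B=X_+X_-^TJ.\tag{13}$$

Both $X_\pm$ lie in $\Sigma_k$, and $X_+=LX_-$. The Darboux matrix

$$G_\epsilon=L+\epsilon^{-1}B=L\exp(\epsilon^{-1}X_-X_-^TJ)$$

is symplectic. Since $B$ has rank $k$, the limit

$$[D(X)w]_j=\lim_{\epsilon\to0}\epsilon^{\min(j,k)}(\wedge^jG_\epsilon)\,w_j\tag{14}$$

exists. It is a polynomial in $X$ that does not involve $E$, and for $j\le k$ it equals $(\wedge^jB)w_j$. In particular, $[D(X)w]_k$ is a multiple of $\wedge X_+$, the exterior product of the columns of $X_+$.

The operators in Eq. (3) are

$$(Q_kf)(w)=\int_{\Sigma_k}dX\,e^{-H(X)}f\big(D(X)w\big).\tag{15}$$

Appendix B shows that $D(X)w$ is a flag for almost every $X$. It also shows that, for $\xi\in\Omega$, the operator $Q_k$ is bounded on $\mathcal C_\xi$ and analytic in $\xi$ and $E$.

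### C. A transformation that preserves the noise

Draw $X(0)$ from the Gibbs distribution, independently of $v$, and let it evolve by

$$\dot\Phi=P,\qquad \dot P=\big(\bar v-A-\tfrac14R^2\big)\Phi,\tag{16}$$

with $\bar v=v-F$. These equations read $\dot X=K[\bar v-R^2/4]X$, so $X$ stays in $\Sigma_k$. Set $v_\pm=\bar v\pm F$. Then $v_+=v$ and $v_-=v-2\dot R$. We claim the following output property.

*The matrix $X(t)$ has the Gibbs distribution, $v_-$ is a white noise of the form (6) on $[0,t]$, and the two are independent.*

To prove it, consider first a reference process in which $\bar v$ itself is the white noise in Eq. (16). The deterministic terms conserve $H$. With the noise term read in the Itô sense,

$$\dot H=\operatorname{tr}(F\bar v)+(N+1)\operatorname{tr}S.\tag{17}$$

In the actual process the drift of $H$ has the additional term $-\operatorname{tr}F^2\le0$. The function $H$ diverges as $|X|\to\infty$, and $\operatorname{tr}S\le H+\text{const}$. Hence neither process explodes.

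For each realization of $\bar v$, the flow (16) preserves $d\Phi\,dP$ and $X^TJX$, and therefore $dX$. It is also symmetric under the time reversal

$$(\Phi,P,\bar v)(t')\ \to\ (\Phi,-P,\bar v)(t-t').$$

The reference path measure, with $X(0)$ weighted by $dX$, is thus invariant under this reversal.

By Girsanov's formula, the density of the actual process relative to this measure is the Itô expression

$$Z_k^{-1}\exp\Big[-H(0)-\tfrac12\int_0^t\operatorname{tr}(F\bar v)\,dt'-\tfrac14\int_0^t\operatorname{tr}F^2\,dt'\Big].$$

Eliminating the stochastic integral with Eq. (17) turns it into

$$Z_k^{-1}\exp\Big[-\frac{H(0)+H(t)}2+\int_0^t\Big(\frac{N+1}2\operatorname{tr}S-\frac14\operatorname{tr}F^2\Big)dt'\Big].\tag{18}$$

This is invariant under the reversal, and so is the actual process.

The reversal changes the sign of $F$, and hence exchanges $v_+$ and $v_-$. The pair $\big((\Phi,-P)(t),\,v_-(t-\cdot)\big)$ therefore has the same law as $(X(0),v)$. The Gibbs distribution is even in $P$, and white noise is invariant under time reflection. This proves the claim.

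### D. Commutation with the averaged evolution

Write $K_\pm=K[v_\pm]$. The symmetry of $\Phi^TP$ implies $\frac12\Phi\dot S=F\Phi-PS$. Together with Eq. (16) and $R^2\Phi=\Phi S^2$, this gives

$$\dot X_\pm=K_\pm X_\pm\mp\tfrac12X_\pm S.\tag{19}$$

Since $K_-^TJ=-JK_-$, it follows that $\dot B=K_+B-BK_-$.

Let $\mathsf n=\begin{pmatrix}0&0\\1&0\end{pmatrix}$. Block multiplication gives $[\mathsf n,L]=0$ and

$$K_+L-LK_-=\begin{pmatrix}R&0\\2F&-R\end{pmatrix},\qquad [\mathsf n,B]=\begin{pmatrix}-R&0\\-F&R\end{pmatrix}.$$

These two matrices add up to $\dot L$. Comparing powers of $\epsilon$, we conclude that

$$\dot G_\epsilon=(K_++\epsilon\mathsf n)G_\epsilon-G_\epsilon(K_-+\epsilon\mathsf n).$$

Hence $G_\epsilon(X(t))M_-^\epsilon(t)=M_+^\epsilon(t)G_\epsilon(X(0))$, where $M_\pm^\epsilon$ solves Eq. (7) with $v_\pm+\epsilon$ in place of $v$. Taking exterior powers and the limit (14) yields

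$$M_+(t)\,D(X(0))\,w=D(X(t))\,M_-(t)\,w,\tag{20}$$

with $M_\pm=M^0_\pm$.

Apply $f\in\mathcal C_\xi$ to both sides and average. On the left, $M_+=M$ is independent of $X(0)$. On the right, the output property says that $M_-(t)$ has the law of $M(t)$ and is independent of the Gibbs variable $X(t)$. Therefore

$$Q_kT_t=T_tQ_k.\tag{21}$$

Because the eigenvalue in Eq. (10) is simple,

$$Q_kg=\Lambda_kg,\qquad \ell\,Q_k=\Lambda_k\ell.\tag{22}$$

The operator $Q_k$ is positive, and $g/f_\xi$ is bounded above and away from zero. So $\Lambda_k>0$ is the spectral radius of $Q_k$, and $\Lambda_k=\lim_n[(Q_k^nf_\xi)(w)]^{1/n}$ for every $w$.

### E. Gradient of the generating function

We now compute one expectation value in two ways. For the process of Sec. III C, define the tilted average

$$\langle O\rangle_*=\frac{Z_ke^{-\mu t}}{\Lambda_k}\int\ell(dw)\,\big\langle O\;g(M(t)w')\big\rangle,\qquad w'=D(X(0))w.$$

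Equations (10) and (22) give $\langle1\rangle_*=1$. The quantity to be averaged is

$$\Delta=\ln\frac{|[M(t)w']_k|}{|w'_k|}.$$

Differentiating $T_t$ with respect to $\xi_k$ inserts exactly this logarithm. Using $\ell Q_k=\Lambda_k\ell$ and first-order perturbation theory in Eq. (10), we get

$$\langle\Delta\rangle_*=e^{-\mu t}\,\ell\big[(\partial_{\xi_k}T_t)g\big]=t\,\partial_{\xi_k}\mu.\tag{23}$$

The average converges absolutely because $M(t)$ has finite moments.

For the second evaluation we show that the tilted law of $X(t')$ is the same for all $t'\le t$. Let $\varphi$ be a test function. Averaging over the noise after $t'$, and then using Eq. (20), gives

$$\langle\varphi(X(t'))\rangle_*=\frac{Z_ke^{-\mu t'}}{\Lambda_k}\int\ell(dw)\,\big\langle\varphi(X(t'))\,g\big(D(X(t'))M_-(t')w\big)\big\rangle.$$

The output property and $\ell T_{t'}=e^{\mu t'}\ell$ reduce this to

$$\langle\varphi(X(t'))\rangle_*=\frac1{\Lambda_k}\int\ell(dw)\int dX\,e^{-H}\varphi(X)\,g(D(X)w),\tag{24}$$

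which does not depend on $t'$.

The operator $Q_k$ depends on $E$ only through $H$, and $\partial_EH=\operatorname{tr}S$. First-order perturbation theory in Eq. (22), compared with Eq. (24), therefore gives

$$\langle\operatorname{tr}S(t')\rangle_*=-\partial_E\ln\Lambda_k.\tag{25}$$

By Eq. (19), $M(t)X_+(0)=X_+(t)C(t)$, where $\dot C=\frac12SC$ and $C(0)=1$. Since $w'_k$ is a multiple of $\wedge X_+(0)$,

$$\Delta=\frac12\int_0^t\operatorname{tr}S\,dt'+h(X(t))-h(X(0)),\qquad h=\ln|\wedge X_+|.\tag{26}$$

The difference $h(X(t))-h(X(0))$ is integrable because the other two terms are. Its tilted mean vanishes. Indeed, Eq. (24) shows this when $h$ is truncated at $\pm c$, and truncation does not increase the modulus of the difference, so dominated convergence applies.

Equations (25) and (26) thus give $\langle\Delta\rangle_*=-\frac t2\,\partial_E\ln\Lambda_k$. Comparison with Eq. (23) proves Eq. (3).

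Since $\mu(0)=0$, the generating function itself is

$$\mu(\xi)=-\frac12\,\partial_E\int_0^1d\tau\sum_{k=1}^N\xi_k\ln\Lambda_k(\tau\xi,E).\tag{27}$$

### F. Hermitian noise

Let $v$ and $A_0$ be complex Hermitian, with the same weight $\exp(-\frac14\int\operatorname{tr}v^2dt)$. Replace transposes by adjoints, and include in $dX$ one delta function for each of the $k^2$ real components of $X^\dagger JX$. The only change in Secs. III C–E is that $N+1$ becomes $2N$ in Eqs. (17) and (18). The changes in the appendices are noted there. Equation (3) and the general formulas (28) and (30)–(34) below therefore hold in this case too.

## IV. Cumulants of the finite-time Lyapunov exponents

### A. Joint cumulants of any order

Let $\bar Q=Q_1\cdots Q_N$ and $\bar\Lambda=\Lambda_1\cdots\Lambda_N$. The operator $\bar Q$ applies maps $D$ with $k=1,\dots,N$ in succession. Each map acts on the components of a flag separately, and the $k$th map resets the direction of the $k$th component. At $\xi=0$ only directions matter, so $\bar Qf$ is constant for every $f$.

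It follows that $\mathcal R=\bar Q-\bar\Lambda\,g\otimes\ell$ is $O(|\xi|)$. Moreover, $\mathcal Rg=0$, $\ell\mathcal R=0$, and $f_\xi=g+O(|\xi|)$. Hence

$$\bar Q^nf_\xi=\bar\Lambda^n\ell(f_\xi)\,g+O(|\xi|^{n+1}).$$

The same holds for $\bar Q^nQ_kf_\xi$, with an extra factor $\Lambda_k$. The remainders are analytic in $E$, so Eq. (3) gives, for any flag $w$,

$$\frac{\partial\mu}{\partial\xi_k}=-\frac12\,\partial_E\ln\frac{(\bar Q^nQ_kf_\xi)(w)}{(\bar Q^nf_\xi)(w)}+O(|\xi|^{n+1}).\tag{28}$$

Numerator and denominator are finite-dimensional Gibbs integrals of powers of explicit polynomials. Their derivatives at $\xi=0$ give all joint cumulants up to order $n+1$ exactly.

### B. Means, covariances, and cumulants of a single volume

The most useful cases have shorter forms. At $\xi=0$ we have $\Lambda_k=Z_k$. Let $s_a$ be the eigenvalues of $S$. The Gaussian integral over $P$ gives

$$\lim_{t\to\infty}\frac{\langle u_k\rangle}t=-\frac12\,\partial_E\ln\int d\Phi\,\frac{e^{-\operatorname{tr}(\Phi^TA\Phi+S^3/12)}}{\prod_{a<b}(s_a+s_b)^{1/2}}.\tag{29}$$

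For Hermitian noise, $\Phi$ is complex and the product runs over all $a$ and $b$. With $A_0=0$ this reproduces Grabsch's formula [10].

The fluctuations involve one more object. For $X\in\Sigma_k$ and $X'\in\Sigma_j$, define the $k\times j$ matrix

$$W(X,X')=X_-^TJX'_+=\Phi^TP'-P^T\Phi'+\tfrac12\big(S\Phi^T\Phi'+\Phi^T\Phi'S'\big).\tag{30}$$

It satisfies $BX'_+=X_+W$.

At $\xi=0$, the derivative $\partial_{\xi_j}\ln\Lambda_k$ is the mean of $\ln|[D(X)w]_j|$, with $X$ Gibbs distributed and $w$ drawn from $\ell$. Since $\ell Q_j=Z_j\ell$, the direction of $w_j$ is distributed as that of $\wedge X'_+$ for a Gibbs variable $X'\in\Sigma_j$. The covariances $C_{jk}=\lim\langle\langle u_ju_k\rangle\rangle/t$ are therefore

$$C_{jk}=-\frac14\,\partial_E\left\langle\ln\frac{\det(W^TX_+^TX_+W)}{\det(X_+'^{\,T}X'_+)}\right\rangle,\qquad j\le k,\tag{31}$$

with $X$ and $X'$ independent. For instance, the variance of the inverse localization length is asymptotically $(C_{NN}-2C_{N-1,N}+C_{N-1,N-1})/t$.

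Now suppose that only $\xi_k$ is nonzero. Then $g$ depends on $w_k$ alone, because $T_tf_\xi$ does. For $\chi(X)=g(\wedge X_+)>0$, Eq. (22) becomes

$$\Lambda_k\,\chi(X')=\int dX\,e^{-H(X)}\,|\det W(X,X')|^{\xi_k}\,\chi(X).\tag{32}$$

Let $X_i$, $i\in\mathbb Z$, be independent Gibbs variables, and put $y_i=\ln|\det W(X_{i+1},X_i)|$. Iterating Eq. (32) $m$ times gives

$$m\ln\frac{\Lambda_k}{Z_k}=\ln\Big\langle\exp\Big[\xi_k\sum_{i=0}^{m-1}y_i+\ln\chi(X_m)-\ln\chi(X_0)\Big]\Big\rangle.$$

The bounds of Appendix B allow us to expand this in $\xi_k$. A joint cumulant vanishes if its variables split into two groups that share no $X_i$. Since $\ln\chi=O(\xi_k)$, the terms that contain $\ln\chi$ stay bounded, at each order, as $m\to\infty$.

Divide by $m$, take this limit, and use Eq. (3). For $c_n=\lim\langle\langle u_k^n\rangle\rangle/t$ we obtain

$$c_{n+1}=-\frac12\,\partial_E\sum_{i_2,\dots,i_n\in\mathbb Z}\langle\langle y_0\,y_{i_2}\cdots y_{i_n}\rangle\rangle,\qquad n\ge1.\tag{33}$$

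The sum is finite, because only index sets without gaps contribute. The first two cases are

$$c_2=-\tfrac12\,\partial_E\langle\ln|\det W|\rangle,\qquad c_3=-\tfrac12\,\partial_E\big[\langle\langle y_0^2\rangle\rangle+2\langle\langle y_0y_1\rangle\rangle\big].\tag{34}$$

As a check, take $E\to\infty$, rescale $\Phi\to\Phi/\sqrt E$, and keep the leading terms. Equations (29) and (31) give $\langle\lambda_k\rangle\simeq(N+1-k)/4E$ and $C_{jk}\simeq\min(j,k)/4E$. These are the equally spaced, uncorrelated exponents of weak-noise theory [11].

### C. Explicit expressions for the largest exponent

Let $k=1$ and $A_0=0$. Then $\Phi$ and $P$ are unconstrained vectors. Put $s=|\Phi|^2$, $s'=|\Phi'|^2$, $\sigma=s+s'$ and $\zeta=\sigma ss'/4$, and let $\theta$ be the angle between $\Phi$ and $\Phi'$.

At fixed $\Phi$ and $\Phi'$, the variable $W$ is Gaussian, with mean $\sigma\,\Phi^T\Phi'/2$ and variance $\sigma/2$. Up to a factor that depends only on $\xi$, its absolute moment of order $\xi$ is

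$$\sigma^{\xi/2}\,{}_1F_1\big(-\tfrac\xi2;\tfrac12;-\zeta\cos^2\theta\big).$$

Since $\langle\cos^{2n}\theta\rangle=(\frac12)_n/(\frac N2)_n$, the angular average changes the hypergeometric function into ${}_1F_1(-\frac\xi2;\frac N2;-\zeta)$.

The weight of $s$ and $s'$ is $(ss')^{N/2-1}e^{-E\sigma-\sigma^3/12+\zeta}$. Kummer's transformation absorbs the factor $e^\zeta$ and produces ${}_1F_1(\frac{N+\xi}2;\frac N2;\zeta)$. We integrate this series over $\tau=s/\sigma$ by means of

$$\int_0^1[\tau(1-\tau)]^{N/2-1+n}d\tau\ \propto\ \frac{(N/2)_n}{4^n\,((N+1)/2)_n}.$$

Equation (34) then gives, for every $N$ and $E$,

$$c_2=-\frac12\,\partial_E\,\partial_\xi\ln\int_0^\infty d\sigma\,\sigma^{N-1+\xi/2}e^{-E\sigma-\sigma^3/12}\,{}_1F_1\Big(\frac{N+\xi}2;\frac{N+1}2;\frac{\sigma^3}{16}\Big)\bigg|_{\xi=0}.\tag{35}$$

For $N=1$ a further reduction allows a comparison with Ref. [3]. Define

$$m_a(E)=\int_0^\infty ds\,s^{a-1}e^{-Es-s^3/12},\qquad \omega=e^{2\pi i/3}.\tag{36}$$

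Here $W=\Phi\Phi'(z+z')$, where $z=s/2-P/\Phi$ and $z'=s'/2+P'/\Phi'$. The first factor contributes $\langle\ln|\Phi\Phi'|\rangle=\partial_a\ln m_a$ at $a=\frac12$.

By Sec. IV B, $z$ and $z'$ are independent copies of the stationary Riccati variable. For $\kappa>0$ its characteristic function is proportional to $\mathrm{Ai}[e^{i\pi/3}(E-i\kappa)]$ [1]. The square of this Airy function is proportional to $\int d\sigma\,\sigma^{-1/2}e^{-(E-i\kappa)\sigma-\sigma^3/12}$, taken along $\omega\infty\to0\to\infty$ [18]. We insert this into

$$\ln(-i\sigma)=\int_0^\infty(e^{-\kappa}-e^{i\kappa\sigma})\,\frac{d\kappa}\kappa,$$

with real arguments approached from above. The result is $\langle\ln|z+z'|\rangle=\partial_a\ln|m_a(E)-\omega^am_a(\omega E)|$ at $a=\frac12$. Therefore

$$c_2=-\tfrac12\,\partial_E\,\partial_a\ln\big|m_a(E)\,[m_a(E)-\omega^am_a(\omega E)]\big|\,\Big|_{a=1/2}.\tag{37}$$

At $E=0$ this becomes

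$$c_2=\frac12\,\partial_a\Big\{\rho(a)\Big[1+\frac{\sin[\pi(a+1)/3]}{2\sin(\pi a/3)}\Big]\Big\}_{a=1/2},\qquad \rho(a)=12^{1/3}\,\frac{\Gamma(\frac{a+1}3)}{\Gamma(\frac a3)}.$$

At $a=\frac12$ the square bracket equals $2$, and its derivative is $-\pi/\sqrt3$. Also $\rho=2c_1$, and Gauss's digamma theorem gives $\rho'/\rho=\pi/(2\sqrt3)+\frac12\ln3$. The terms in $\pi$ cancel, leaving

$$c_2=c_1\ln3\qquad(N=1,\ E=0).\tag{38}$$

With $c_1\approx0.3645$ this is about $0.4005$. Reference [3] expresses the same quantity through a ${}_3F_2$ function and tabulates $0.401$.

## V. Positive moments

Because $\mu$ is finite and differentiable on $\mathbb R^N$, the Gärtner–Ellis theorem applies. The probability of finding $u_k/t$ near $\Gamma_k$ for all $k$ decays as $e^{-tI}$. For $\xi\in\Omega$, Eqs. (3) and (27) give the rate in parametric form,

$$\Gamma_k=-\tfrac12\,\partial_E\ln\Lambda_k(\xi,E),\qquad I=\sum_k\xi_k\Gamma_k-\mu(\xi).\tag{39}$$

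Suppose that only $\xi_1$ is nonzero and that it is a positive even integer. Then $T_tf_\xi$ is a homogeneous polynomial in $w_1$, and so is $g$. Thus $\mu$ is an eigenvalue of a finite matrix, as in Ref. [3]. A point of the rate function also requires the slope of $\mu$. Equation (22) now supplies it through a Gibbs integral of a polynomial.

As an example, take $\xi_1=2$ and $A_0=0$, and write $w_1=(x,p)$. The generator of $T_t$ acts as

$$x^2\mapsto2x\cdot p,\qquad x\cdot p\mapsto p^2-Ex^2,\qquad p^2\mapsto(N+1)x^2-2E\,x\cdot p.$$

Its positive-definite eigenfunction is $g=(E+\mu^2/2)x^2+\mu\,x\cdot p+p^2$, where $\mu$ is the positive root of $\mu^3+4E\mu=2(N+1)$.

We evaluate $Q_1g=\Lambda_1g$ at $x=0$, $|p|=1$. Up to a factor independent of $E$,

$$\Lambda_1\propto\int_0^\infty ds\,s^{N/2}e^{-Es-s^3/12}\Big[\frac N2+\Big(E+\frac{\mu^2}2\Big)s+\frac\mu2s^2+\frac{s^3}4\Big].$$

Integration by parts gives $a\,m_a=Em_{a+1}+m_{a+3}/4$, which simplifies this integral. Equation (3) then yields

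$$\frac{\partial\mu}{\partial\xi_1}\Big|_{\xi_1=2}=-\frac12\,\frac{d}{dE}\ln\Big\{\mu\big[2N\,m_{N/2}+\mu^2m_{N/2+1}+\mu\,m_{N/2+2}\big]\Big\}.\tag{40}$$

This is the value of $\lambda_1$ in the rare realizations that dominate the second moment.

## VI. Discussion

Equation (3) extends the classical formula (2) from the mean of one exponent to the joint generating function of all $N$ exponents. It converts the cumulants of a random matrix evolution into static averages over independent Gibbs variables. This gives all joint cumulants through Eq. (28), the covariance matrix through Eq. (31), and the higher cumulants of each volume through Eq. (33).

The result has three limitations.

a) At generic $\xi$, the quantity $\Lambda_k$ is an eigenvalue of an explicit kernel. We do not claim an elementary expression for it.

b) The integral representation is established on $\Omega$. For more negative $\xi$, it determines the real-analytic function $\mu$ only by continuation.

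c) The proof needs the covariance (6), for which the friction $F=\dot R$ balances the noise. The Hessian of a statistically homogeneous and isotropic potential has an additional term $\delta_{ij}\delta_{kl}$ in its covariance. For $N=1$ this only changes the units. For $N\ge2$ it spoils the balance, and that model is not solved here.

## Appendix A: Spectral properties of the averaged evolution

The noise in Eq. (7) acts along the matrices $\begin{pmatrix}0&0\\b&0\end{pmatrix}$ with $b$ symmetric. One commutator with $K[0]$ produces $\operatorname{diag}(b,-b)$. A second produces an arbitrary symmetric upper right block. Commutators among the matrices $\operatorname{diag}(b,-b)$ supply the rest of the symplectic algebra. By Hörmander's theorem, $M(t)$ has a density on the symplectic group for $t>0$.

All moments of $\|M\|=\|M^{-1}\|$ are finite, since Eq. (7) is linear. So $T_t$ is a norm limit of averaging operators with continuous, compactly supported densities. These map bounded sets to equicontinuous sets, because the orthogonal symplectic matrices act transitively on normalized flags. Hence $T_t$ is compact.

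By the Stroock–Varadhan support theorem, the support of $M(t)$ is the closure of the set of matrices reached with deterministic $v$. Short strong pulses approximate any lower shear $\begin{pmatrix}1&0\\b&1\end{pmatrix}$. The choice $v=A-\nu^2$ gives harmonic motion of any frequency $\nu$. A quarter period, a pulse and three further quarter periods give any upper shear in an arbitrarily short time. A full period of suitable frequency fills any remaining time. Shears generate the group, so the support is the whole group.

Thus $T_t$ maps nonzero nonnegative functions to strictly positive ones. The Krein–Rutman theorem now gives Eq. (10), with an algebraically simple and strictly dominant eigenvalue.

The operator $T_t$ is entire in $\xi$. It is also entire in $E$, because a shift of $E$ is a shift of the mean of the Gaussian noise. Analytic perturbation theory gives the remaining statements of Sec. III A. For Hermitian noise, $b$ is Hermitian and the same argument applies to the group $SU(N,N)$.

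## Appendix B: Convergence of the integrals

Represent a normalized flag by orthonormal vectors $r_1,\dots,r_N$. Put $Y=(r_1,\dots,r_k)$ and $U=X_-^TJY$. Below, $\Pi(X)$ denotes a bound of the form $c(1+|X|)^c$ that is independent of the flag. We first show that

$$(\det U)^2/\Pi(X)\le\big|[D(X)w]_j\big|\le\Pi(X).\tag{B1}$$

The upper bound holds because $D(X)$ is a polynomial. For the lower bound, assume $\det U\ne0$ and let $m=\min(j,k)$. Take the scalar product of $\epsilon^m\wedge^j(L^{-1}G_\epsilon)\,w_j$ with the unit vector

$$Jr_1\wedge\dots\wedge Jr_m\wedge r_{m+1}\wedge\dots\wedge r_j.$$

For $j\le k$ the product is the leading $j\times j$ minor of $U^TU$. This is at least $(\det U)^2/\|U\|^{2(k-j)}$.

For $j>k$, replace each $r_i$ with $i>k$ in $w_j$ by $r_i-YU^{-1}X_-^TJr_i$. This leaves $w_j$ unchanged, and the new vectors are fixed by $L^{-1}G_\epsilon$. The matrix of scalar products is then block triangular, and the result is $(\det U)^2$.

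Since $\|L^{-1}\|\le\Pi(X)$, Eq. (B1) follows. When $\det U\neq0$, the list $D(X)w$ is a limit of flags and has no vanishing component, so it is a flag.

Next we show that

$$\sup_Y\int dX\,e^{-H}\,\Pi(X)\,|\det U|^{-\delta}<\infty\qquad\text{for }0\le\delta<\tfrac12.\tag{B2}$$

Because $|\Phi S|^2=\operatorname{tr}S^3$, we have $e^{-H}\Pi\le c'e^{-c|X_-|^2}$ for some $c,c'>0$, locally uniformly in $E$. The map $X\mapsto X_-$ preserves $dX$. It is therefore enough to bound $\int dX\,e^{-c|X|^2}|\det X^TJY|^{-\delta}$.

This integral does not depend on $Y$, since orthogonal symplectic matrices preserve the measure and act transitively on the frames $Y$. Choose $Y$ such that the determinant is that of the upper $k\times k$ block $\Phi_0$ of $\Phi$. Integration over $P$ leaves a constant times

$$\int d\Phi\,e^{-c|\Phi|^2}\,|\det\Phi_0|^{-\delta}\prod_{a<b}(s_a+s_b)^{-1/2}.$$

Now apply the Cauchy–Schwarz inequality. The squared product is integrable because the Jacobian to the variables $s_a$ contains $\prod_{a<b}|s_a-s_b|$. The modulus of a real Gaussian determinant is a product of independent chi variables, and has negative moments of every order below one. This proves Eq. (B2).

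For Hermitian noise, the compact group is $U(N)\times U(N)$ and the product runs over all $a$ and $b$. Hölder's inequality then gives the same conclusion, with exponent $3/2$ for the product and $3$ for the determinant. Here the Jacobian contains $\prod_{a<b}(s_a-s_b)^2$, and a complex Gaussian determinant has negative moments of every order below two.

Finally, let $\operatorname{Re}\xi\in\Omega$. By Eq. (B1), $|f(D(X)w)|\le\|f\|\,\Pi(X)|\det U|^{-\delta}$ with $\delta=2\sum_j\max(-\operatorname{Re}\xi_j,0)<\frac12$. So $Q_k$ is bounded. Since this inequality for $\delta$ is strict, the integrands are uniformly integrable in $w$, and locally uniformly in $\xi$ and $E$. Hence $Q_kf$ is continuous, and $Q_k$ is analytic in $\xi$ and $E$. The same bounds give $y_i$ and $h$ finite exponential moments of small order, as used in Sec. IV B.

## References

[1] B. I. Halperin, Phys. Rev. **139**, A104 (1965).

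[2] I. M. Lifshits, S. A. Gredeskul, and L. A. Pastur, *Introduction to the Theory of Disordered Systems* (Wiley, New York, 1988).

[3] H. Schomerus and M. Titov, Phys. Rev. E **66**, 066207 (2002), arXiv:cond-mat/0204371.

[4] R. Zillmer and A. Pikovsky, Phys. Rev. E **67**, 061117 (2003).

[5] Y. V. Fyodorov, P. Le Doussal, A. Rosso, and C. Texier, Ann. Phys. **397**, 1 (2018).

[6] C. Texier, J. Stat. Phys. **181**, 990 (2020), arXiv:1907.08512.

[7] Y. V. Fyodorov, P. Le Doussal, and A. Ossipov, arXiv:2511.00954.

[8] Y. V. Fyodorov and P. Le Doussal, arXiv:2610.27154.

[9] Y. V. Fyodorov, arXiv:2611.21067.

[10] A. Grabsch, arXiv:2611.34455.

[11] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[12] F. Gesztesy and G. Teschl, Proc. Amer. Math. Soc. **124**, 1831 (1996).

[13] V. Pasquier and M. Gaudin, J. Phys. A **25**, 5243 (1992).

[14] N. O'Connell, *Stochastic Bäcklund transformations*, arXiv:1403.5709.

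[15] N. O'Connell and M. Yor, Stoch. Process. Appl. **96**, 285 (2001).

[16] R. Killip, J. Murphy, and M. Visan, Invent. Math. **222**, 203 (2020).

[17] L. Arnold, SIAM J. Appl. Math. **44**, 793 (1984).

[18] W. H. Reid, Z. Angew. Math. Phys. **46**, 159 (1995).
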